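# One spare rectangle: a short proof of the Goodrich–Hirschberg bounds for ternary group testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodrich and Hirschberg bound the number of adaptive tests needed to find $d$ defectives among $n$ items, when each test answers 0, 1 or 2+, by $(0.3307+0.7202d)\lg n+o(\lg n)$ for $d\ge3$. We prove the stronger bound $(0.31+0.69d)\lg n+4d$ for every $d\ge1$. The proof uses halving and one three-line update rule. The same halving routine gives a proof, checkable by hand, of their bounds $2.054d$ and $2.08d+O(\log d)$ for multiple access channels.

## 1. Introduction

There are $n$ items, of which $d$ are defective. A test on a set of items reports whether it contains no defective, exactly one (the set is *tainted*), or at least two (it is *impure*). An *identifying* test also names the defective in a tainted set, and an *anonymous* test does not. An algorithm is *concise* if each test has a constant-size description from which an item can decide its membership in constant time. We write $\lg=\log_2$.

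### Previous results

The main deterministic theorem of Goodrich and Hirschberg [1, Theorem 4] concerns a concise algorithm that uses anonymous tests and does not know $d$. It bounds the worst-case number of tests by

$$
\begin{cases}
1.8756\lg n+o(\lg n), & d=2,\\
(0.3307+0.7202d)\lg n+o(\lg n), & d\ge3.
\end{cases}\tag{1}
$$

Each test is a union of at most three intervals of items. The algorithm has three subroutines, whose splitting ratios solve a quadratic, a cubic and a quartic. The proof uses an eight-leaf decision tree, two correctness lemmas, two charging schemes with correction terms, and two recurrences.

For identifying tests, [1] gives the worst-case bound $(0.7202\ldots)d\lg n+o(\lg n)$. It also gives expected bounds of $2.054d$ when $d$ is known and $2.08d+O(\log d)$ when it is not.

The case of two defectives has been studied much further.

- The Fibonacci search of Christen [2] and Aigner [3] costs $(0.720210\ldots)\lg n$ tests per defective, just above the slope in (1).
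- Smaller constants come from a refined code whose rate is given by an equation of degree 11 [4], from a decision tree of depth seven [5], and from block codes [6].
- Florin, Ho and Jiang [7] proved that Belokopytov's rate, about $0.633\lg n$ tests per defective, is optimal. Exact small cases are computed in [8].

### What is new

**Theorem A.** *There is a deterministic algorithm that does not know $d$ and, for all $n\ge d\ge1$, finds all defectives with at most*

$$(0.31+0.69d)\lg n+4d$$

*anonymous tests. Each test is a union of at most two intervals. If $d=0$, the algorithm makes one test.*

This implies both bounds in (1), including conciseness. The implication is uniform in $d$: once $n$ exceeds an absolute constant, the gap between 0.69 and 0.7202 absorbs the term $4d$.

The contribution is the proof, which occupies Section 2 and uses no outside result. We claim no record constant, since some of the codes above have better rates. Representing the candidate pairs by disjoint rectangles is standard [3]. The new step is Lemma 2, which keeps at most one spare rectangle and puts all of it into the next test. Because this works on pairs at a rate below 0.7202, no routine for three sets and no case distinction on $d$ is needed.

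Our algorithm differs from that of [1]. Some change is necessary, because the algorithm of [1] exceeds (1) when $d=4$ (see the Appendix).

Section 3, which is not needed for Theorem A, proves the bounds for identifying tests.

**Theorem B.** *With identifying tests, concise algorithms find all $d\ge1$ defectives using:*

1. *at most $\lfloor d/2\rfloor\lceil\lg n\rceil+d+1$ tests, deterministically and without knowing $d$;*
2. *fewer than $2.054d$ tests in expectation, if $d$ is known;*
3. *at most $(2.054+\delta)d+O_\delta(1)$ tests in expectation, for any fixed $\delta>0$, if $d$ is unknown.*

The constant in parts 2 and 3 is essentially the reciprocal of the throughput 0.487 of Gallager [9] and Tsybakov and Mikhailov [10]. Cidon and Sidi [11] attained that throughput for batches of unknown size. Here we contribute only a short analysis, which avoids the approximation and truncation in [1, Section 4]. We do not treat the other results of [1], on the average cost of the biased tree algorithm, reduced randomness and counting queries.

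## 2. Proof of Theorem A

Place the items at the integer points of $[0,n)$. An *interval* is a real interval $I=[a,b)$, of length $|I|=b-a$. Testing $I$ means testing the items in it, so the test is specified by the integers $\lceil a\rceil$ and $\lceil b\rceil$. An interval of length at most 1 contains at most one item.

We first put each defective in its own interval. We then shrink these intervals two at a time.

### Separating the defectives

The following routine is the clipped binary tree of [9, 10]. It is also *BucketSearch* of [1] with equal parts.

> **Round$(S)$.** Test $S$. If the answer is 0, stop. If it is 1, output $S$ and stop. Otherwise repeatedly split $S$ into its left half $L$ and right half $R$, and test $L$.
>
> - If the answer is 0, set $S\leftarrow R$.
> - If it is 2+, set $S\leftarrow L$.
> - If it is 1, output $L$ and test $R$. If $R$ is tainted, output $R$ and stop. Otherwise set $S\leftarrow R$.

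Inside the loop, $S$ is always impure and hence has length greater than 1. So the loop ends.

**Lemma 1.** *Without knowing $d$, one can find disjoint tainted intervals $I_1,\dots,I_d\subseteq[0,n)$, each of length greater than $1/2$, by testing at most*

$$d+1+\frac12\sum_{i=1}^d\lg\frac n{|I_i|}$$

*intervals.*

**Proof.** Start with $u=0$ and run Round$([u,n))$. If its first answer is 0 or 1, finish. Otherwise move $u$ to the right endpoint of the last interval output, and repeat.

Every defective to the left of $u$ lies in an output interval, so all defectives are eventually covered. The outputs are disjoint and tainted. Each is either half of an impure interval or a suffix containing an item, so its length exceeds $1/2$.

The final round makes one test. Any other round, with $j$ halvings and $k\ge2$ outputs, makes $1+j+(k-1)=j+k$ tests. Its last two outputs have length at most $n/2^j$, so together they contribute at least $j$ to $\frac12\sum_i\lg(n/|I_i|)$. Every term of this sum is nonnegative. Adding over the rounds gives the bound. ∎

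### Shrinking two intervals

Let $\rho=(\sqrt3-1)/2$ and $\alpha=1/\lg(1/\rho)=0.6896\ldots$. We use the facts

$$2\rho+2\rho^2=1,\qquad 2\rho^2>\tfrac14,\qquad \tfrac12<\alpha<0.69 .$$

**Lemma 2.** *Let $I,J$ be disjoint tainted intervals of length greater than 1. One can find tainted intervals $I^*\subseteq I$ and $J^*\subseteq J$, both of length greater than $1/4$ and at least one of length at most 1, using at most*

$$1+\alpha\lg\frac{|I|\,|J|}{|I^*|\,|J^*|}$$

*tests. Each test is a union of at most two intervals.*

**Proof.** Let $z\in I\times J$ be the pair of defectives, and put $V=|I||J|$. We keep two rectangles inside $I\times J$: a *main* rectangle $P=A\times B$ and a *spare* rectangle $Q=A'\times B'$. When the spare is empty, we take $A'=B'=\varnothing$. The invariant after $t$ tests is

$$
z\in P\cup Q,\qquad A\cap A'=B\cap B'=\varnothing,\qquad
\operatorname{area}P\le\rho^tV,\qquad \operatorname{area}Q\le\rho^{t+1}V. \tag{2}
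$$

Initially $P=I\times J$ and $Q=\varnothing$.

*Suppose both sides of $P$ are longer than 1.* Cut $A$ into halves $A_0,A_1$. Cut $B$ into intervals $B_0,B_1$ of lengths $2\rho|B|$ and $2\rho^2|B|$. Test

$$A_1\cup B_1\cup A'\cup B'.$$

This set contains $i+j$ defectives if $z\in A_i\times B_j$, and two defectives if $z\in Q$. Update as follows.

| Answer | New main rectangle | New spare rectangle |
|:-:|:-:|:-:|
| 0 | $A_0\times B_0$ | $\varnothing$ |
| 1 | $A_1\times B_0$ | $A_0\times B_1$ |
| 2+ | $A'\times B'$ | $A_1\times B_1$ |

In each row, one of the two rectangles contains $z$, and their corresponding sides are disjoint. Each $A_i\times B_0$ has $\rho$ times the area of $P$, and each $A_i\times B_1$ has $\rho^2$ times that area. So (2) holds for $t+1$.

*Suppose a side of $P$ has length at most 1.* Test $A$. If the answer is 0, then $z\in Q$. In that case set $(P,Q)\leftarrow(Q,\varnothing)$, which gives (2) for $t+1$, and continue. If the answer is 1, then $z\in P$, and we return $(I^*,J^*)=(A,B)$.

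We cut only sides longer than 1, so every nonempty side is longer than $1/4$. By (2), the process therefore ends. If $t$ tests precede the last one, then $|I^*||J^*|\le\rho^tV$. This is the stated bound on $t+1$.

Finally, when $Q\ne\varnothing$, choose $A_1$ at the end of $A$ nearer to $A'$, and $B_1$ at the end of $B$ nearer to $B'$. The gap between $A_1$ and $A'$ lies in $I\setminus(A\cup A')$, so it contains no defective and can be added to the test. The same holds in $J$. Each test is then a union of at most two intervals. ∎

### Counting the tests

Apply Lemma 1. While two of the intervals are longer than 1, shrink them by Lemma 2. Each call reduces the number of such intervals, so there are at most $d-1$ calls.

Let $K_1,\dots,K_d$ be the resulting intervals, with $K_1$ the longest. Since $\frac12<\alpha$ and the logarithms telescope, the number of tests so far is at most

$$2d+\alpha\sum_{i=1}^d\lg\frac n{|K_i|}.$$

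Each of $K_2,\dots,K_d$ has length in $(1/4,1]$. It therefore identifies its defective and contributes at most $\alpha\lg n+2$.

If $|K_1|\le1$, the same holds for $K_1$. Otherwise finish it by binary search, using $\lceil\lg|K_1|\rceil$ tests. In either case $K_1$ accounts for at most $\lg n+2$ tests, including the search. The total is at most

$$\bigl(1+\alpha(d-1)\bigr)\lg n+4d\le(0.31+0.69d)\lg n+4d .$$

This proves Theorem A. ∎

## 3. Proof of Theorem B

### Part 1: the worst case

With identifying tests, the procedure of Lemma 1 already names every defective. It has at most $\lfloor d/2\rfloor$ rounds before the final one, each with at most $\lceil\lg n\rceil$ halvings. The count of $j+k$ tests per round gives the bound. ∎

### Part 2: known $d$

Put $c=2.054$ and $\mu=5/4$. When $m\ge2$ defectives remain, let each item not yet identified join $S$ independently with probability $\mu/m$. Run Round$(S)$, with each item choosing between $L$ and $R$ by a fair coin. When one defective remains, test all the remaining items. As in [1], each item needs only its own coins and constant state.

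Define the *net cost* of a round as its number of tests minus $c$ times the number of defectives it finds. We show that its expectation is negative.

**A round with $k$ defectives.** Let $f_k$ be the expected net cost when $S$ contains $k$ defectives. It is finite, since the coins separate any two defectives in geometric time. We have $f_0=1$ and $f_1=-1.054$.

For $k\ge2$, suppose the first split puts $i$ defectives in $L$. The expected net cost after the initial test is $f_k$ if $i=0$, is $f_1+f_{k-1}$ if $i=1$, and is $f_i$ if $i\ge2$. Hence

$$(2^k-2)f_k=2^k+kf_{k-1}+\sum_{i=1}^{k-1}\binom ki f_i .$$

This gives $f_2=-0.108$ and $f_3=4.19/6<0.7$.

Put $g_k=f_k-0.3k$. Then $g_1<-1.35$, $g_2<-0.7$, $g_3<-0.2$, and

$$(2^k-2)g_k=2^k(1-0.15k)+0.3k^2+kg_{k-1}+\sum_{i=1}^{k-1}\binom ki g_i .$$

By induction, $g_k\le0$ for every $k\ge1$. Indeed, the right side is at most

- $11.2-5.4-4.2-1.6=0$ for $k=4$;
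- $15.5-6.75-7-2<0$ for $k=5$;
- $17.2-8.1-10.5<0$ for $k=6$;
- $0.3k^2-1.35k-0.7\binom k2<0$ for $k\ge7$.

Thus $f_k\le h(k)$, where $h(0),\dots,h(3)$ are $1,\,-1.054,\,-0.108,\,0.7$, and $h(k)=0.3k$ for $k\ge4$. If $Z$ is Poisson with mean $\mu$, then $e^\mu<3.491$ gives

$$e^\mu\,\mathbb E\,h(Z)=0.3\mu e^\mu+1-1.354\mu-0.354\mu^2-\frac{\mu^3}{30}<1.3092-1.3107<0. \tag{3}$$

**The binomial law does at least as well.** For $m\ge2$, let

$$r_k=\frac{\Pr(\operatorname{Bin}(m,\mu/m)=k)}{\Pr(Z=k)} .$$

Since $h$ is negative exactly at 1 and 2, it suffices to show that $r_1,r_2\ge1$ and that all other $r_k$ are at most 1.

We have $r_0=e^\mu(1-\mu/m)^m\le1$. The inequality $\ln x\le(x-1)/\sqrt x$ for $x\ge1$ gives

$$(m-1)\ln\frac m{m-\mu}\le\frac{(m-1)\mu}{\sqrt{m(m-\mu)}}\le\mu,$$

so $r_1\ge1$. For $m\ge3$ we have $r_3=e^\mu(1-\frac1m)(1-\frac2m)(1-\frac\mu m)^{m-3}$, and therefore

$$\ln r_3=\sum_{j\ge1}\frac1{m^j}\left(\frac{3\mu^j-1-2^j}{j}-\frac{\mu^{j+1}}{j+1}\right)<0 .$$

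Here the first coefficient is $-1/32$, and $3\mu^j<1+2^j$ for $j\ge2$. The remaining cases follow from $r_{k+1}/r_k=(m-k)/(m-\mu)$ for $k\le m$, and $r_k=0$ for $k>m$. With (3), we obtain

$$\mathbb E\,h(\operatorname{Bin}(m,\mu/m))\le\mathbb E\,h(Z)<0\qquad(m\ge2). \tag{4}$$

So every round, including the single test when $m=1$, has negative expected net cost given the past. Each round finds a defective with probability at least $1-e^{-\mu}$, so the expected number of rounds is finite. Summing the net costs shows that the expected number of tests is less than $cd$. ∎

### Part 3: unknown $d$

Following Cidon and Sidi [11], we estimate $d$ by resolving a small sample. We use the basic tree algorithm [12]: test a set and, if it is impure, split it by fair coins and recurse on both parts. With $k$ defectives, the expected number of impure sets at depth $j$ is at most $\min(2^j,k^2/2^{j+1})$. These bounds sum to at most $3k$, so the expected number of tests is at most $6k+1$.

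Fix a small $\varepsilon\in(0,1/2)$.

1. Sample each item with probability $\varepsilon$ and run the tree algorithm on the sample. Let $G$ be the number of defectives found, divided by $\varepsilon$.
2. Let $\hat m$ denote $G$ minus the total number of defectives found so far. While $\hat m>\varepsilon G+2$, run a round as in Part 2 with joining probability $\mu/\hat m$. Abort this step once it has used $\lceil G/\varepsilon\rceil$ tests.
3. Run the tree algorithm on all remaining items.

Step 1 costs at most $6\varepsilon d+1$ tests in expectation. The estimate $G$ has mean $d$ and variance at most $d/\varepsilon$.

Let $F$ be the event $|G-d|>\varepsilon^2d$. Chebyshev's inequality gives $d\Pr(F)\le\varepsilon^{-5}$. Also

$$\mathbb E\bigl[|G-d|\,\mathbf 1_F\bigr]\le\frac{\operatorname{Var}G}{\varepsilon^2d}\le\varepsilon^{-3}.$$

Given $G$, steps 2 and 3 cost at most $G/\varepsilon+6d+2$ tests in expectation. Their contribution on $F$ is therefore $O_\varepsilon(1)$.

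Now condition on a value of $G$ for which $F$ fails. At the start of each round of step 2, the true number $m=\hat m+d-G$ of remaining defectives satisfies $m\ge2$ and $|m/\hat m-1|\le2\varepsilon$.

Consecutive values of $h$ differ by at most $c$. By coupling the items' choices, replacing $\mu/m$ with $\mu/\hat m$ changes the left side of (4) by at most $2c\mu\varepsilon$. For small enough $\varepsilon$, it remains negative.

Without the abort rule, step 2 would thus use at most $cd$ tests in expectation and leave $O(\varepsilon d+1)$ defectives. By Markov's inequality, it is aborted with probability at most $cd\varepsilon/G=O(\varepsilon)$. Step 3 therefore costs $O(\varepsilon d+1)$ tests in expectation.

The total is $(c+O(\varepsilon))d+O_\varepsilon(1)$. Choose $\varepsilon$ small in terms of $\delta$. ∎

## Appendix: why the algorithm must change

Run algorithm *AN* of [1, Figures 1 and 2] with $d=4$, and use the notation of that paper. The first two splits made by *Reduce* create two first parts and a remainder, each of size $\Theta(n)$. Put one defective in each first part, and make the last two items of the remainder defective.

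On the remainder, each test shrinks the set by the factor $q_2=0.618\ldots$ until its size is bounded. This takes $(1.4404\ldots)\lg n-O(1)$ tests.

*Final3* then receives two sets of bounded size and two of size $\Theta(n)$. After $O(1)$ iterations, it passes the large sets to *Final2*.

Choose their defectives so that one always lies in the $p_3$-part and the other in the $q_3$-part, where $p_3=q_3^3=0.3176\ldots$. Each iteration costs two tests. When the first set becomes a singleton, the second has size $\Theta(n^{2/3})$ and is finished by binary search. So *Final2* takes

$$\left(\frac2{\lg(1/p_3)}+\frac23\right)\lg n-O(1)=(1.8755\ldots)\lg n-O(1)$$

tests. For large $n$ the total exceeds $3.31\lg n$, whereas (1) allows only $3.2115\lg n+o(\lg n)$. Thus (1) fails for *AN* itself, and Theorem A shows that the bound is nevertheless attainable.

## References

1. M. T. Goodrich and D. S. Hirschberg, Improved adaptive group testing algorithms with applications to multiple access channels and dead sensor diagnosis, arXiv:0905.1906.
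2. C. Christen, *A Fibonaccian algorithm for the detection of two elements*, technical report, Université de Montréal, 1980.
3. M. Aigner, Search problems on graphs, *Discrete Appl. Math.* 14 (1986), 215–230.
4. Z. Zhang, T. Berger and J. L. Massey, Some families of zero-error block codes for the two-user binary adder channel with feedback, *IEEE Trans. Inform. Theory* 33 (1987), 613–619.
5. L. Gargano, V. Montuori, G. Setaro and U. Vaccaro, An improved algorithm for quantitative group testing, *Discrete Appl. Math.* 36 (1992), 299–306.
6. Z. Jiang, N. Polyanskii and I. Vorobyev, On capacities of the two-user union channel with complete feedback, arXiv:1804.08599.
7. S. H. Florin, M. H. Ho and Z. Jiang, On the binary adder channel with complete feedback, with an application to quantitative group testing, *IEEE Trans. Inform. Theory* 68 (2022), 2839–2856.
8. F. Karpelevitch, Certified exact bounds for adaptive quantitative group testing with two defectives, arXiv:2609.38489.
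9. R. G. Gallager, Conflict resolution in random access broadcast networks, *Proc. AFOSR Workshop on Communication Theory and Applications*, 1978.
10. B. S. Tsybakov and V. A. Mikhailov, Random multiple packet access: part-and-try algorithm, *Problems Inform. Transmission* 16 (1980).
11. I. Cidon and M. Sidi, Conflict multiplicity estimation and batch resolution algorithms, *IEEE Trans. Inform. Theory* 34 (1988), 101–110.
12. J. I. Capetanakis, Tree algorithms for packet broadcast channels, *IEEE Trans. Inform. Theory* 25 (1979), 505–515.
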